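# Short proofs of the Xu–Sun theorems on cyclotomic elements in $K_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Sun determined the cyclotomic elements and cyclotomic subgroups in a subgroup of $K_2(F(x))$ generated by at most $(l-3)/2$ essentially distinct cyclotomic elements of prime order $l$. We give a short proof, based on one count of points on the projective line, that treats all characteristics and all admissible numbers of generators together. We also give a short proof of a stronger form of their theorem for number fields.

## 1. Statements and background

For a field $K$ and an integer $N\ge3$, let $\Phi_N$ be the $N$-th cyclotomic polynomial, and put
$$c_N(a)=\{a,\Phi_N(a)\}\in K_2(K),\qquad G_N(K)=\{c_N(a): a\in K,\ a\Phi_N(a)\ne0\}.$$
With $N$ fixed, the elements of $G_N(K)$ and the subgroups contained in $G_N(K)$ are called *cyclotomic*.

Browkin [1] introduced these elements and conjectured that $G_N(K)$ is not a group for $N\neq1,2,3,4,6$. Xu, Sun and Chi [6] partially confirmed this for rational function fields. Xu and Sun [5] proved two more precise theorems, which are the subject of this note. I know of no proofs of them other than those in [5]. Numbered references to [5] are to its arXiv version.

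Call two functions $u,\tilde u\in F(x)$ of degree one *essentially distinct* if $\tilde u\ne\eta u^{\pm1}$ for every root of unity $\eta\in F$. This is the definition of [5], written for functions instead of matrices.

**Theorem A** ([5, Theorems 1.1 and 5.17]). *Let $l\ge5$ be prime and let $F$ be a field over which $\Phi_l$ is irreducible. Let $u_1,\dots,u_n\in F(x)$ be pairwise essentially distinct functions of degree one, with $1\le n\le(l-3)/2$. Put $\gamma_i=c_l(u_i)$ and $\mathfrak G=\langle\gamma_1,\dots,\gamma_n\rangle$. Define $T\subseteq(\mathbb Z/l)^\times$ by*
$$T=\{\pm1\}\ \text{ if }\operatorname{char}F=0,\qquad T=\{\pm p^{2j}:j\ge0\}\ \text{ if }\operatorname{char}F=p>0.$$
*Then the nontrivial cyclotomic elements of $\mathfrak G$ are exactly the $n|T|$ distinct elements $\gamma_i^t$ with $1\le i\le n$ and $t\in T$. Moreover:*

1. *In characteristic $0$, $\mathfrak G$ has $2n$ nontrivial cyclotomic elements and no nontrivial cyclotomic subgroup.*
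2. *In characteristic $p$, it has $n(2+|\mathfrak Z(l,p)|)$ nontrivial cyclotomic elements, where $\mathfrak Z(l,p)=T\setminus\{\pm1\}$.*
3. *In characteristic $p$, it has a nontrivial cyclotomic subgroup if and only if $l\equiv3\pmod4$ and $p$ is a primitive root modulo $l$. In that case it has exactly $n$ of them.*
4. *Every nontrivial cyclotomic subgroup of $\mathfrak G$ is one of the groups $\langle\gamma_i\rangle$, which are cyclic of order $l$.*

**Theorem B.** *Let $F$ be a number field. Suppose that $\varphi(N)\ge6$, and let $m$ be a divisor of $N$ with $1<m<N$. Then there are nontrivial elements $\alpha_1,\alpha_2,\ldots\in G_N(F)$ such that*
$$\langle\alpha_1^m\rangle\subsetneq\langle\alpha_1^m,\alpha_2^m\rangle\subsetneq\cdots\qquad\text{and}\qquad\langle\alpha_1^m,\alpha_2^m,\ldots\rangle\cap G_N(F)=\{1\}.$$

Theorem 1.2 of [5] is the case where $m=p$ is prime, $p^2\mid N$ and $N\ne4,8,12$. It is covered because $\varphi(N)<6$ only for $N=1,\dots,6,8,10,12$. Theorem B also applies to squarefree $N$. It therefore gives Browkin's conjecture over every number field for every composite $N\notin\{4,6,8,10,12\}$.

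### What is new

Tame symbols, a derivative estimate and comparison with a small power of $u_i$ all appear in [5, Theorems 5.1, 5.6 and 5.2]. Faltings' theorem is used in [5, §10]. The simplification comes from three changes.

* **One inequality determines the degree.** Suppose that $c_l(w)$, with $w$ separable, is a product of nontrivial powers of $s$ generators. We count points over $\bar F$ instead of factoring polynomials over $F$. The count shows at once that $\deg w=s$ and that all relevant multiplicities are $1$. The tame symbols are then values of $w$, and interpolation identifies $w$. This replaces the successive estimates, the four-polynomial case analysis and the separate treatment of one generator in [5, 5.2, 5.6, 5.8, 5.13]. The same interpolation replaces the matrix computation in [5, 2.5].
* **Frobenius is removed inside $K_2$.** We do this before comparing tame symbols. The descent of polynomial identities in [5, 5.3–5.5] and the second set of estimates in characteristic $p$ become unnecessary.
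* **Theorem B needs no auxiliary primes.** We show that $a\mapsto c_N(a)^j$ has finite fibres whenever $N\nmid j$. The generators can then be chosen greedily. This replaces the recursive construction of primes and the extraction of subsequences in [5, 10.4].

No result of [5] is used. The proof of Theorem A needs only the elementary rules for symbols and the existence of the tame symbol [3, §§1–2]. Section 5 shows that the bound on $n$ cannot be dropped.

## 2. Symbol identities

Let $v$ be a normalized discrete valuation of $K$. The tame symbol is the homomorphism from $K_2(K)$ to the multiplicative group of the residue field given by
$$\partial_v\{a,b\}=(-1)^{v(a)v(b)}\,\overline{a^{v(b)}/b^{v(a)}}.$$
The following facts are known (see [1] and [5]). We include the proofs.

**Lemma 1.** *Let $N\ge3$, $a\in K$ and $a\Phi_N(a)\neq0$.*

*(a) We have $c_N(a)^N=1$ and $c_N(a^{-1})=c_N(a)^{-1}$. In characteristic $p$ we also have $c_N(a^p)=c_N(a)^{p^2}$.*

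*(b) Suppose that the residue characteristic of $v$ does not divide $N$. If $v(\Phi_N(a))>0$, then $\bar a$ is a primitive $N$-th root of unity and $\partial_vc_N(a)=\bar a^{\,v(\Phi_N(a))}$. Otherwise $\partial_vc_N(a)=1$.*

*Proof.* (a) The first identity is clear if $a^N=1$. Otherwise it follows from
$$\Phi_N(a)=\prod_{d\mid N}(1-a^d)^{\mu(N/d)},\qquad \{a,1-a^d\}^d=\{a^d,1-a^d\}=1.$$
The second holds because $\Phi_N(a^{-1})=a^{-\varphi(N)}\Phi_N(a)$, $\varphi(N)$ is even and $\{a,a\}^2=1$. The third holds because $\Phi_N(a^p)=\Phi_N(a)^p$.

(b) If $v(a)=0$, this is the definition of $\partial_v$. If $v(a)>0$, then $\Phi_N(a)$ reduces to $1$, so the tame symbol is $1$. If $v(a)<0$, then $v(\Phi_N(a))<0$, and we apply the previous case to $a^{-1}$. ∎

## 3. Proof of Theorem A

Write $c=c_l$ and let $k$ be an algebraic closure of $F$. The characteristic is not $l$, since otherwise $\Phi_l=(x-1)^{l-1}$.

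For nonconstant $w\in k(x)$, put
$$Z(w)=\{P\in\mathbb P^1(k): w(P)\text{ is a primitive $l$-th root of unity}\},$$
and let $e_P$ be the multiplicity with which $w$ takes its value at $P$. Let $\partial_P$ be the tame symbol of $k(x)$ at $P$. We also apply it to $K_2(F(x))$, through the natural map. Lemma 1(b) says that
$$\partial_P\,c(w)=w(P)^{e_P}\ \text{ for }P\in Z(w),\qquad \partial_P\,c(w)=1\ \text{ for }P\notin Z(w).\tag{1}$$

We use two elementary facts about rational functions.

**Ramification.** If $w$ has degree $d$ and $w'\ne0$, then
$$\sum_{P\in Z(w)}e_P=(l-1)d,\qquad \sum_{P\in Z(w)}(e_P-1)\le2d-2.\tag{2}$$
The equality counts $l-1$ fibres. For the inequality, choose the coordinate so that $\infty\notin Z(w)$, and write $w=f/g$ in lowest terms. The nonzero polynomial $f'g-fg'$ has degree at most $2d-2$ and vanishes to order at least $e_P-1$ at each $P\in Z(w)$.

**Interpolation.** Suppose that $\deg u=1$, $\deg w\le(l-3)/2$ and $|m|\le(l-1)/2$. Then
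$$w=u^m\text{ on }Z(u)\quad\Longrightarrow\quad w=u^m.\tag{3}$$
Indeed, $w-u^m$ vanishes at $l-1$ points and has at most $l-2$ poles, counted with multiplicity.

### Step 1. The sets $Z(u_i)$ are pairwise disjoint

Let $P\in Z(u_i)\cap Z(u_j)$. Then $u_j(P)=u_i(P)^m$ for some $m$ with $|m|\le(l-1)/2$. Since $\Phi_l$ is irreducible, all points of $Z(u_i)$ are conjugate over $F$, so $u_j=u_i^m$ on all of $Z(u_i)$. By (3), $u_j=u_i^m$. Comparing degrees gives $m=\pm1$, and hence $i=j$.

By (1), the tame symbol of $\prod\gamma_i^{a_i}$ is therefore $u_i(P)^{a_i}$ at $P\in Z(u_i)$, and is $1$ outside these sets. Since $\gamma_i^l=1$, it follows that the $\gamma_i$ form a basis of $\mathfrak G$ over $\mathbb Z/l$.

### Step 2. The cyclotomic elements

Take a nontrivial cyclotomic element of $\mathfrak G$. After renumbering, it is
$$c(u)=\gamma_1^{a_1}\cdots\gamma_s^{a_s},\qquad u\in F(x),\quad 1\le s\le n,\quad l\nmid a_i.$$
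It has a nontrivial tame symbol, so $u$ is nonconstant. Since $k$ is perfect, we can write $u=w^q$ with $w\in k(x)$ and $w'\ne0$. Here $q=1$ in characteristic $0$, and $q$ is a power of $p$ in characteristic $p$. By Lemma 1(a), $c(u)=c(w)^{q^2}$. As $q$ is invertible modulo $l$, we obtain in $K_2(k(x))$
$$c(w)=\gamma_1^{m_1}\cdots\gamma_s^{m_s},\qquad 0<|m_i|\le(l-1)/2.$$

Compare tame symbols using (1). The set $Z(w)$ contains the $(l-1)s$ points of $Z(u_1)\cup\dots\cup Z(u_s)$, and
$$w(P)^{e_P}=u_i(P)^{m_i}\qquad(P\in Z(u_i),\ i\le s).\tag{4}$$
At every other point of $Z(w)$ we have $l\mid e_P$. Let $h$ be the number of these other points, and let $d=\deg w$.

The equality in (2) gives $lh\le(l-1)(d-s)$, so $0\le h\le d-s$. The inequality in (2) then gives
$$2d-2\ \ge\ (l-1)(d-s)-h\ \ge\ (l-2)(d-s).$$
Subtracting $2(d-s)$ and using $2s\le l-3$, we get
$$(l-4)(d-s)\ \le\ 2s-2\ <\ l-4.$$
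Hence $d=s$, and the equality in (2) forces $e_P=1$ for every $P\in Z(w)$.

Now (4) and (3) give $w=u_i^{m_i}$ for every $i\le s$. Comparing degrees gives $|m_i|=s$. If $s\ge2$, then $u_2^s=u_1^{\pm s}$. So $u_2/u_1^{\pm1}$ is a root of unity in $F(x)$, hence in $F$, contrary to essential distinctness. Therefore $s=1$ and $u=u_1^{\pm q}$.

For every $i$ and every $q$ as above, Lemma 1(a) gives $c(u_i^{\pm q})=\gamma_i^{\pm q^2}$ in $K_2(F(x))$. So the nontrivial cyclotomic elements of $\mathfrak G$ are exactly the $\gamma_i^t$ with $t\in T$. They are distinct by Step 1. This gives the element counts in assertions 1 and 2.

### Step 3. The cyclotomic subgroups

By Step 2, a nontrivial cyclotomic subgroup is a union of some of the groups $\langle\gamma_i\rangle$. It cannot contain two of them, because $\gamma_i\gamma_j$ is not cyclotomic for $i\ne j$. This proves assertion 4.

Each $\langle\gamma_i\rangle$ is cyclotomic if and only if $T=(\mathbb Z/l)^\times$. In characteristic $0$ this fails, since $l\ge5$. In characteristic $p$, the polynomial $\Phi_l$ is irreducible over $\mathbb F_p\subseteq F$, so $p$ is automatically a primitive root modulo $l$. Thus $T$ consists of the nonzero squares and their negatives. It is all of $(\mathbb Z/l)^\times$ exactly when $-1$ is not a square, that is, when $l\equiv3\pmod4$. This completes assertions 1 and 3. ∎

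**Remark.** Step 2 does not use irreducibility. The description of the cyclotomic elements therefore holds over any field of characteristic different from $l$, provided the sets $Z(u_i)$ are pairwise disjoint. For example, $c_l(x)^2\notin G_l(F(x))$ for every field $F$ of characteristic $0$.

## 4. Proof of Theorem B

We use two standard results about a number field $L$, as does [5].

* Let $S$ be a finite set of primes of $L$ and let $e\ge2$. The elements of $L^\times$ whose valuations outside $S$ are all divisible by $e$ lie in finitely many classes modulo $L^{\times e}$. This follows from the finiteness of the class group and the $S$-unit theorem [4, proof of Proposition VIII.1.6].
* A geometrically irreducible curve over $L$ of geometric genus at least $2$ has finitely many $L$-points (Faltings [2]).

**Lemma 2.** *Let $F$ be a number field, and suppose that $\varphi(N)\ge6$ and $N\nmid j$. For each $\beta\in K_2(F)$, the equation $c_N(a)^j=\beta$ has finitely many solutions $a\in F$.*

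*Proof.* Put $e=N/\gcd(N,j)\ge2$ and $L=F(\zeta_N)$. Let $S$ be the finite set of primes of $L$ that divide $N$ or at which the image of $\beta$ in $K_2(L)$ has a nontrivial tame symbol. Split the primitive $N$-th roots of unity into two sets $A$ and $B$ of equal size, and put
$$R(x)=\prod_{\zeta\in A}(x-\zeta)\Big/\prod_{\zeta\in B}(x-\zeta).$$

Let $a$ be a solution and let $v\notin S$. We claim that $e\mid v(R(a))$. If $v(a)<0$, then $v(R(a))=0$. If $v(a)\ge0$, then at most one factor $a-\zeta$ is a nonunit, because the $\zeta$ are distinct modulo $v$. Hence $v(R(a))=\pm v(\Phi_N(a))$. Lemma 1(b) gives $N\mid j\,v(\Phi_N(a))$, which proves the claim.

So $a$ is the $x$-coordinate of an $L$-point on one of finitely many curves
$$\lambda y^e=R(x),\qquad\lambda\in L^\times.$$
Each is a cover of the $x$-line of degree $e$. It is totally ramified over the $\varphi(N)$ simple zeros and poles of $R$, and unramified elsewhere. It is therefore geometrically irreducible, and by Riemann–Hurwitz its genus is $(e-1)(\varphi(N)-2)/2\ge2$. Faltings' theorem finishes the proof. ∎

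*Proof of Theorem B.* By Lemma 2, the set
$$X=\{\alpha\in G_N(F):\alpha^{N/m}=1\}$$
is finite. It contains $1=c_N(1)$.

Start with $H_0=\{1\}$. Suppose that $H_{i-1}$ is a finite subgroup of $K_2(F)$ with $H_{i-1}\cap X=\{1\}$. The set $XH_{i-1}$ is finite. By Lemma 2, for all but finitely many $a\in F$ the element $\alpha_i=c_N(a)$ satisfies
$$\alpha_i^{\,j}\notin XH_{i-1}\qquad(0<j<N).$$
Choose such an $\alpha_i$, which is necessarily nontrivial, and put $H_i=\langle H_{i-1},\alpha_i^m\rangle$. Since $\alpha_i^N=1$, this group is finite. The displayed condition gives $H_i\supsetneq H_{i-1}$ and $H_i\cap X=\{1\}$.

Every element of $\bigcup_iH_i=\langle\alpha_1^m,\alpha_2^m,\ldots\rangle$ is killed by $N/m$. If such an element is cyclotomic, it lies in $X$, and so it equals $1$. ∎

## 5. The bound on $n$ cannot be dropped

Question 8.2 of [5] asks how to remove the hypothesis $n\le(l-3)/2$. For $F=\mathbb Q$ and $l=5$, the conclusion of Theorem A already fails at $n=2$. Take
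$$u_1=x,\qquad u_2=-1-x,\qquad w=-\frac{x^2+x}{x^2+x+1}.$$
The functions $u_1$ and $u_2$ are essentially distinct. Up to inverting $u_2$, they form one of the pairs excluded from [5, Theorem 8.1]; compare also [5, Remark 6.2]. We claim that
$$c_5(w)=c_5(u_1)^3\,c_5(u_2)^3.\tag{5}$$

We have $w-x^3=-x\Phi_5(x)/(x^2+x+1)$ and $w(-1-x)=w(x)$. Hence $w=u_i^3$ on $Z(u_i)$ for $i=1,2$. These eight points are distinct by Step 1, which does not use the bound on $n$. Since $\deg w=2$, they make up all of $Z(w)$ and have $e_P=1$. By (1), the two sides of (5) have the same tame symbols.

The common kernel of the tame symbols at the primes of $\mathbb Q[x]$ is $K_2(\mathbb Q)$ [3, Theorem 2.3]. So the quotient of the two sides of (5) lies in $K_2(\mathbb Q)$. Taking leading Laurent coefficients at $x=0$ in both entries of a symbol defines a retraction $K_2(\mathbb Q(x))\to K_2(\mathbb Q)$ [3, §2]. This retraction kills all three symbols in (5), because $\Phi_5(0)=\Phi_5(-1)=1$. This proves (5).

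Thus $\langle\gamma_1,\gamma_2\rangle$ contains the nontrivial cyclotomic element $\gamma_1^3\gamma_2^3$, in addition to the four elements $\gamma_1^{\pm1},\gamma_2^{\pm1}$. I make no claim that the bound is sharp for $l\ge7$.
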